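# A short proof of the Bochner measure formula for principal series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krötz, Kunze and Stanton computed the Fourier transform, along the split torus $A$, of matrix coefficients of principal series. They treated unitary parameters in every rank and parameters with $0\le\operatorname{Re}\lambda<\rho$ in rank one. We prove both theorems by one short argument, in which a one-line inequality for log-concave functions replaces their asymptotic analysis. The argument works in every rank, needs only bounded vectors in the non-unitary case, and gives an explicit bound for the total variation of the measure.

## 1. The theorem

### Notation

Let $G=KAN$ be a connected noncompact semisimple Lie group with finite centre, and write $g=\kappa(g)e^{H(g)}n$. Let $M=Z_K(A)$, let $V$ be the unipotent subgroup opposite to $N$, and put $\ell=\dim\mathfrak a$. For a restricted root $\alpha$ put $d_\alpha=\dim\mathfrak g_\alpha$, and let $2\rho=\sum_{\alpha>0}d_\alpha\alpha$. Give $K$ total mass one.

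We use the standard formula relating the compact and noncompact pictures [H2, Ch. I, Thm. 5.20]. For a suitable Haar measure on $V$,
$$
\int_K u(k)\,dk=\int_V u(v)\,dv\qquad\text{if } u(gman)=a^{-2\rho}u(g), \tag{1}
$$
provided $u$ is nonnegative or integrable on $K$.

Let $(\sigma,E)$ be a finite-dimensional unitary representation of $M$, let $\lambda\in\mathfrak a_{\mathbb C}^*$, and put $\lambda'=-\bar\lambda$. The principal series $I_\lambda$ consists of the Borel functions $F:G\to E$ with
$$
F(gman)=a^{-\lambda-\rho}\sigma(m)^{-1}F(g),\qquad F|_K\in L^2(K,E).
$$
The matrix coefficient of $F\in I_\lambda$ and $F'\in I_{\lambda'}$ is
$$
c(g)=\int_K\langle F(g^{-1}k),F'(k)\rangle\,dk .
$$
If $\sigma$ is trivial and $F=F'=1$ on $K$, then $c$ is the spherical function $\varphi_\lambda$.

Each element of $V$ is uniquely $\exp\sum_{\alpha>0}Z_\alpha$ with $Z_\alpha\in\mathfrak g_{-\alpha}$, and $dv$ is a Lebesgue measure in these coordinates. Choose Euclidean norms on the root spaces and set
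$$
S=\Big\{\exp\sum_{\alpha>0}Z_\alpha:\ |Z_\alpha|=1\text{ for every simple root }\alpha\Big\}.
$$
This is a product of spheres and vector spaces. Let $ds$ be the product of their surface and Lebesgue measures, scaled by a constant fixed in Step 1 below.

For $s\in S$ and $X\in\mathfrak a$ put
$$
F_s(X)=F(e^Xs).
$$
The Fourier transform is $\hat f(\nu)=\int_{\mathfrak a}f(X)e^{-i\nu(X)}dX$, extended to $L^2$, and $d\nu$ is the dual measure on $\mathfrak a^*$.

**Theorem 1.** *Let $F\in I_\lambda$ and $F'\in I_{\lambda'}$. Assume one of the following.*

*(a) $\operatorname{Re}\lambda=0$. In this case put $B=\|F\|_{L^2(K)}\|F'\|_{L^2(K)}$.*

*(b) $\operatorname{Re}\lambda=\tau\rho$ with $|\tau|<1$, and $F,F'$ are bounded on $K$. In this case put $B=(1-|\tau|)^{-\ell/2}\sup_K|F|\,\sup_K|F'|$.*

*Then $F_s,F'_s\in L^2(\mathfrak a,E)$ for almost every $s$. The integral*
$$
m(\nu)=\int_S\langle\widehat{F_s}(\nu),\widehat{F'_s}(\nu)\rangle\,ds \tag{2}
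$$
*converges absolutely for almost every $\nu$, and $\|m\|_{L^1}\le B$. For every $X\in\mathfrak a$,*
$$
c(e^X)=\int_{\mathfrak a^*}e^{-i\nu(X)}m(\nu)\,d\nu. \tag{3}
$$

### Previous results

Formulas (2) and (3) are the main result of Krötz, Kunze and Stanton [KKS]. Their Theorem 4.1 is case (a). Their Theorem 5.1 is case (b) for $\ell=1$, $0\le\tau<1$ and smooth vectors. Section 3 checks that their density is exactly (2). I know of no other proof of these two theorems.

More recently, Björklund, Liu, Yu and Zhang [BLYZ] proved that the density of $\varphi_\lambda$ is strictly positive when $\operatorname{Re}\lambda=0$. For $SL_n$ they obtained a different, recursive formula for it from Rankin–Selberg theory. Those results concern spherical vectors and unitary parameters.

### What is new

We keep from [KKS] the idea of applying Plancherel's theorem along $A$-orbits. The rest is simplified in two ways.

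1. **The preparation reduces to polar coordinates.** Sections 2–4 of [KKS] construct an invariant measure from the longest Weyl element, invoke Bourbaki's theorems on quotients by proper actions, and introduce a new realization of the representation and a twisted Fourier transform. We restrict $F$ to the cosets $As$, where $A$ already acts by ordinary translation.

2. **The asymptotic analysis disappears.** Section 5 of [KKS] estimates the vectors separately at the two ends of each orbit, using Bruhat coordinates and an inequality of Harish-Chandra. We use only the log-concavity of the Poisson kernel on $\mathfrak a$. The resulting bound is automatically integrable over the space of orbits.

The second change also removes the assumptions of rank one and smoothness, and gives the constant $B$. Its ingredients are classical. The log-concavity is an instance of the convexity of Busemann functions. Inequality (7) below is an elementary reverse Hölder inequality of a kind going back to Berwald and Borell (see [BM] for that circle of ideas). We prove both.

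Section 4 contains three complements, none of which is used for Theorem 1: the explicit rank-one density, the largest open range of $\operatorname{Re}\lambda$ in higher rank, and the holomorphic extension.

## 2. Proof of Theorem 1

**Step 1: polar coordinates.** Conjugation by $e^X$ multiplies $Z_\alpha$ by $e^{-\alpha(X)}$. The simple roots form a basis of $\mathfrak a^*$, so the numbers $e^{-\alpha(X)}$, for $\alpha$ simple, are independent radial variables. Hence $(X,s)\mapsto e^Xse^{-X}$ is a bijection from $\mathfrak a\times S$ onto the conull subset of $V$ where all simple-root components are nonzero.

Use polar coordinates in the simple root spaces and rescale the other root spaces. Each positive root contributes a factor $e^{-d_\alpha\alpha(X)}$ to the Jacobian. With the appropriate constant in $ds$, this gives
$$
dv=e^{-2\rho(X)}\,dX\,ds .
$$
A function $u$ as in (1) satisfies $u(e^Xse^{-X})=e^{2\rho(X)}u(e^Xs)$. The two factors cancel, and (1) becomes
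$$
\int_Ku(k)\,dk=\int_S\int_{\mathfrak a}u(e^Xs)\,dX\,ds. \tag{4}
$$

**Step 2: the estimate.** We claim that
$$
\int_S\|F_s\|_2\,\|F'_s\|_2\,ds\le B. \tag{5}
$$

In case (a), apply (4) to $|F|^2$ and $|F'|^2$, and use Cauchy–Schwarz on $S$.

In case (b), put $h_s(X)=e^{-2\rho(H(e^Xs))}$. By (4) and the transformation laws of $F$ and $F'$,
$$
\int_S\int_{\mathfrak a}h_s\,dX\,ds=1,\qquad
|F_s|^2\le h_s^{1+\tau}\sup_K|F|^2,\qquad
|F'_s|^2\le h_s^{1-\tau}\sup_K|F'|^2. \tag{6}
$$

Each $h_s$ is log-concave. To see this, let $G$ act on $\bigwedge^{\dim N}\mathfrak g$, with the usual inner product for which $K$ acts orthogonally and $A$ symmetrically. Let $\zeta$ be a unit vector in the line $\bigwedge^{\dim N}\mathfrak n$. Then $N$ fixes $\zeta$ and $a\zeta=a^{2\rho}\zeta$, so $|g\zeta|=e^{2\rho(H(g))}$. Write $s\zeta=\sum_\beta\zeta_\beta$ as an orthogonal sum of $\mathfrak a$-weight vectors. Then
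$$
h_s(X)^{-2}=\sum_\beta|\zeta_\beta|^2e^{2\beta(X)},
$$
which is log-convex by Hölder's inequality.

With $t=|\tau|$, log-concavity gives
$$
h_s(X)^{1+t}\,h_s(Y)^{1-t}\le h_s(X)\,h_s\big(tX+(1-t)Y\big).
$$
Integrate first in $Y$ and then in $X$:
$$
\int_{\mathfrak a}h_s^{1+t}\int_{\mathfrak a}h_s^{1-t}\le(1-t)^{-\ell}\Big(\int_{\mathfrak a}h_s\Big)^2. \tag{7}
$$
By (6) and (7), for almost every $s$ both $F_s$ and $F'_s$ lie in $L^2$, and $\|F_s\|_2\|F'_s\|_2\le B\int_{\mathfrak a}h_s$. Integrating over $S$ proves (5).

**Step 3: Plancherel.** Fix $X$. The function $u(g)=\langle F(e^{-X}g),F'(g)\rangle$ transforms as in (1). It is integrable on $K$, by (4), Cauchy–Schwarz and (5). So (4) and Plancherel's theorem on $\mathfrak a$ give
$$
\begin{aligned}
c(e^X)&=\int_S\int_{\mathfrak a}\langle F_s(Y-X),F'_s(Y)\rangle\,dY\,ds\\
&=\int_S\int_{\mathfrak a^*}e^{-i\nu(X)}\langle\widehat{F_s}(\nu),\widehat{F'_s}(\nu)\rangle\,d\nu\,ds .
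\end{aligned}
$$
The transforms may be taken jointly measurable in $(s,\nu)$: they are partial Fourier transforms in $L^2(\mathfrak a\times S_j,E)$, for countably many sets $S_j$ of finite measure on which $\|F_s\|_2$ and $\|F'_s\|_2$ are bounded.

By Cauchy–Schwarz, Plancherel and (5), the absolute value of the last integrand has integral at most $B$. Fubini's theorem now gives the convergence of (2), the bound $\|m\|_{L^1}\le B$, and (3). ∎

## 3. Agreement with the formulation in [KKS]

This section only translates notation.

Let $w$ represent the longest Weyl element, and let $\mathbf a(g)$ be the $A$-component of $g\in VMAN$. The authors of [KKS] use the weight $\xi(v)=\mathbf a(w^{-1}v)^{-\rho}$, defined almost everywhere on $V$. Since $w\rho=-\rho$, it satisfies $\xi(ava^{-1})=a^{2\rho}\xi(v)$.

Their vectors are $f=\xi^{-1/2}F|_V$ and $g=\xi^{-1/2}F'|_V$, paired by the measure $\xi\,dv$. By (1), their coefficient $c_{f,g}$ is our $c$. They define a measure $d\omega$ on the orbit space by $\xi\,dv=da\,d\omega$. For an orbit representative $s$, they let $\tilde f(\cdot,s)$ be the Fourier transform of $a\mapsto a^{-\lambda}f(asa^{-1})$, and they define $\tilde g$ likewise with $\lambda'$. Their density is $\int\langle\tilde f,\tilde g\rangle\,d\omega$.

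By Step 1, $S$ is a set of orbit representatives off a null set, and $d\omega=\xi(s)\,ds$. The transformation laws of $F$ and $\xi$ give
$$
a^{-\lambda}f(asa^{-1})=\xi(s)^{-1/2}F(as),
$$
and similarly for $g$. Therefore
$$
\langle\tilde f(\nu,s),\tilde g(\nu,s)\rangle\,d\omega=\langle\widehat{F_s}(\nu),\widehat{F'_s}(\nu)\rangle\,ds .
$$
The choice of representatives is immaterial. Replacing $s$ by $bsb^{-1}$, with $b\in A$, multiplies $\tilde f$ by $b^{\lambda+i\nu}$ and $\tilde g$ by $b^{\lambda'+i\nu}$, which leaves their inner product unchanged.

Thus (2) is the density in [KKS, (4.6) and (5.2)], and case (a) is their Theorem 4.1. The hypotheses of their Theorem 5.1 say that $\ell=1$, that $\operatorname{Re}\lambda=\tau\rho$ with $0\le\tau<1$, and that the vectors are smooth. Smooth vectors are continuous on $K$ by Sobolev's lemma, so case (b) applies.

## 4. Complements

### 4.1 The spherical density in rank one

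In [KKS, §6] this density is computed by contour deformation and analytic continuation. The binomial series suffices.

Let the positive roots be $\alpha$ and possibly $2\alpha$, with multiplicities $p$ and $q$. Identify $\mathfrak a$ with $\mathbb R$ by $t=\alpha(X)$, so that $\rho=p/2+q$. For suitably scaled norms, the classical formula for the Iwasawa projection [H1, Ch. IX, Thm. 3.8] reads
$$
e^{2H(\exp(Z_\alpha+Z_{2\alpha}))}=(1+|Z_\alpha|^2)^2+|Z_{2\alpha}|^2 .
$$
For $s\in S$ write $|Z_{2\alpha}|=\tan\theta$ with $0\le\theta<\pi/2$. Put $e^{2t_0}=\sec\theta$ and $x=\sin^2(\theta/2)$. Then
$$
e^{2H(e^Xs)}=e^{2t}+2+e^{-2t}\sec^2\theta=\sec\theta\,\big(4\cosh^2(t-t_0)-4x\big).
$$

Let $|\operatorname{Re}\lambda|<\rho$ and $b_\pm=(\rho\pm\lambda)/2$. For the spherical vector $F=e^{-(\lambda+\rho)H}$ we obtain
$$
\widehat{F_s}(\nu)=(\cos\theta)^{b_+}e^{-i\nu t_0}J_{b_+}(\nu,\theta),\qquad
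J_b(\nu,\theta)=\int_{\mathbb R}(4\cosh^2t-4x)^{-b}e^{-i\nu t}\,dt .
$$
Since $x\le\frac12$ and $\operatorname{Re}b>0$, the expansion
$$
(4\cosh^2t-4x)^{-b}=\sum_{n\ge0}\frac{(b)_n}{n!}(4x)^n(2\cosh t)^{-2b-2n}
$$
may be integrated term by term. Euler's beta integral, in the variable $e^{2t}$, gives
$$
\int_{\mathbb R}(2\cosh t)^{-2b}e^{-i\nu t}dt=\frac{\Gamma(b+\frac{i\nu}2)\Gamma(b-\frac{i\nu}2)}{2\Gamma(2b)} .
$$
Using $(2b)_{2n}=4^n(b)_n(b+\frac12)_n$, we find
$$
J_b(\nu,\theta)=\frac{\Gamma(b+\frac{i\nu}2)\Gamma(b-\frac{i\nu}2)}{2\Gamma(2b)}\;
{}_2F_1\Big(b+\tfrac{i\nu}2,\,b-\tfrac{i\nu}2;\,b+\tfrac12;\,\sin^2\tfrac\theta2\Big).
$$
Up to normalization this is [KKS, (6.3)], by Gauss's identity
$$
{}_2F_1(2a,2a';a+a'+\tfrac12;\sin^2\tfrac\theta2)={}_2F_1(a,a';a+a'+\tfrac12;\sin^2\theta).
$$

If $q>0$, the image of $ds$ under $s\mapsto\theta$ is a multiple of $\tan^{q-1}\theta\,\sec^2\theta\,d\theta$. Since $\overline{J_b}=J_{\bar b}$, formula (2) becomes
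$$
m(\nu)=C\int_0^{\pi/2}J_{b_+}(\nu,\theta)\,J_{b_-}(\nu,\theta)\,\sin^{q-1}\theta\,\cos^{p/2-1}\theta\,d\theta .
$$
If $q=0$, it becomes $m(\nu)=C\,J_{b_+}(\nu,0)J_{b_-}(\nu,0)$. In both cases $C>0$ is independent of $\lambda$ and $\nu$.

### 4.2 The full range in higher rank

Let $W$ be the Weyl group. The next result goes beyond [KKS]. It uses Harish-Chandra's estimate [Kn, Prop. 7.15]: if $\eta\in\mathfrak a^*$ has dominant conjugate $\eta^+$, then
$$
\varphi_\eta(e^X)\le C(1+|X|)^d\,e^{(\eta^+-\rho)(X)}\qquad(X\in\overline{\mathfrak a^+}). \tag{8}
$$

**Theorem 2.** *Suppose that $\eta=\operatorname{Re}\lambda$ lies in the interior of $\operatorname{conv}(W\rho)$ and that $F,F'$ are bounded on $K$. Then the conclusions of Theorem 1 hold with $B=C_\eta\sup_K|F|\,\sup_K|F'|$, for a finite constant $C_\eta$.*

*Proof.* For some $\varepsilon>0$ we have $\eta^+\le(1-\varepsilon)\rho$ on $\overline{\mathfrak a^+}$. By (8) and $W$-invariance, $\varphi_\eta(e^X)$ is integrable on $\mathfrak a$. Put $u_s^\pm(X)=e^{-(\rho\pm\eta)(H(e^Xs))}$. By (4) and Tonelli's theorem,
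$$
\int_S\|u_s^+\|_1\|u_s^-\|_1\,ds=\int_{\mathfrak a}\varphi_\eta(e^X)\,dX<\infty .
$$
The difference $H(e^Yg)-H(g)=H(e^Y\kappa(g))$ is bounded for $|Y|\le1$ and $g\in G$. Hence $u_s^\pm(X)\le C_1u_s^\pm(X+Y)$ for $|Y|\le1$.

Integrating in $Y$ gives $\|u_s^\pm\|_\infty\le C_2\|u_s^\pm\|_1$, and therefore $\|u_s^\pm\|_2\le C_2^{1/2}\|u_s^\pm\|_1$, uniformly in $s$. Since $|F_s|\le u_s^+\sup_K|F|$ and $|F'_s|\le u_s^-\sup_K|F'|$, both functions lie in $L^2$ for almost every $s$, and (5) holds. Step 3 applies unchanged. ∎

No larger open set of real parts is possible. If $\operatorname{Re}\lambda\notin\operatorname{conv}(W\rho)$, then $\varphi_\lambda$ is unbounded on $A$ by the Helgason–Johnson theorem [H2, Ch. IV, Thm. 8.1], so it is not the Fourier transform of a finite measure.

### 4.3 Holomorphic extension

Put $2\Omega=\{Y\in\mathfrak a:|\alpha(Y)|<\pi\text{ for all roots }\alpha\}$. Lemma 1.2 of [KKS] extends the Bochner integral for $\varphi_\lambda$ to imaginary parts in $2\Omega$, by quoting the extension theorem of [KS]. Here is a direct proof of this known statement. The idea of using ellipticity comes from Krötz and Schlichtkrull [KSch]. Positivity of the measure replaces their appeal to Zerner's theorem.

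**Theorem 3.** *Suppose that $u(X):=\varphi_\lambda(e^X)=\int e^{-i\nu(X)}d\mu(\nu)$ for a probability measure $\mu$. Then this integral converges absolutely on $\mathfrak a+2i\Omega$ and extends $u$ holomorphically to that tube.*

For $\operatorname{Re}\lambda=0$ the hypothesis holds by Theorem 1, with $d\mu=m\,d\nu$. We use three classical facts.

(i) The function $u$ is real analytic. Off the root hyperplanes it satisfies
$$
\Delta u+\sum_{\alpha>0}d_\alpha\coth\alpha(X)\,\partial_\alpha u=\gamma u \tag{9}
$$
for a constant $\gamma$, where $\partial_\alpha$ is the derivative along the vector dual to $\alpha$ [H2, Ch. II, Prop. 3.9, and Ch. IV].

(ii) Distribution solutions of an elliptic equation with real analytic, possibly complex-valued, coefficients are real analytic [Hö, Thm. 8.6.1].

(iii) If the Fourier transform of a finite positive measure is real analytic near $0$, then the measure integrates $e^{\varepsilon|\nu|}$ for some $\varepsilon>0$. This is [L, §7.1], applied to the coordinate marginals.

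*Proof.* Put $\psi(Y)=\int e^{\nu(Y)}d\mu(\nu)$, and let $D$ be the interior of the convex set $\{\psi<\infty\}$. By (i) and (iii), $0\in D$. The integral extends $u$ holomorphically to $\mathfrak a+iD$, with $u(iY)=\psi(Y)$. By the identity theorem, (9) holds on this tube wherever no $\sinh\alpha$ vanishes.

Since $D$ is open and convex, it suffices to show that it contains every $Y$ with $0<|\alpha(Y)|<\pi$ for all roots $\alpha$. Suppose such a $Y$ is not in $D$. After shrinking $Y$ we may assume that $Y\notin D$ but $tY\in D$ for $0\le t<1$.

For $\frac12\le t<1$ the coefficients of (9) at $itY$ are bounded. So $\Delta\psi\le C(\psi+|\nabla\psi|)$ at $tY$. Cauchy–Schwarz for $\mu$ gives $|\nabla\psi|^2\le\psi\,\Delta\psi$. Together these yield
$$
|\nabla\log\psi|^2\le C\,(1+|\nabla\log\psi|)\qquad\text{at }tY .
$$
Thus $\psi(tY)$ stays bounded as $t\to1$, and $\psi(Y)<\infty$ by Fatou's lemma.

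Let $u_Y$ be the Fourier transform of the finite measure $e^{\nu(Y)}d\mu(\nu)$. Since $e^{t\nu(Y)}\le1+e^{\nu(Y)}$, dominated convergence shows that $u(X+itY)\to u_Y(X)$ uniformly in $X$. Hence $u_Y$ is a distribution solution of (9) with coefficients $\coth\alpha(X+iY)$, which are real analytic on all of $\mathfrak a$.

By (ii), $u_Y$ is real analytic. By (iii), $\psi$ is then finite near $Y$. So $Y\in D$, a contradiction. ∎
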